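\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\sH}{\mathsf H}
\newcommand{\sV}{\mathtt V}
\newcommand{\sE}{\mathtt E}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
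\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Nets of standard subspaces\\ from an estimate for the Casimir operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frahm, Neeb and \'Olafsson attached to each irreducible antiunitary
representation of a simple linear Lie group a net of real subspaces on a
non-compactly causal symmetric space, and proved that it has the
Reeh--Schlieder and the Bisognano--Wichmann property. We give a short proof of
their theorem, valid for groups with arbitrary center. It rests on one
inequality for smooth vectors, obtained from the Casimir operator by expanding
a square. This inequality takes the place of the Kr\"otz--Stanton Extension
Theorem, of automatic continuity, and of the structure theory of wedge regions.
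\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:1}

Nets of real subspaces are the one-particle counterparts of the nets of operator
algebras in Algebraic Quantum Field Theory. For non-compactly causal symmetric
spaces, their existence is the main theorem of Frahm, Neeb and \'Olafsson in
\cite[\S 4.2]{FNO23}. The purpose of this paper is to prove that theorem by
elementary means.

We first recall its content. A closed real subspace $\sV$ of a complex Hilbert
space $\cH$ is {\it cyclic} if its complex span is dense, and {\it standard} if
moreover $\sV\cap i\sV=\{0\}$. In the latter case the map $x+iy\mapsto x-iy$ on
$\sV+i\sV$ has a polar decomposition $J_\sV\Delta_\sV^{1/2}$, which determines
$\sV$ (see \cite{Lo08}).

Let $G$ be a connected simple Lie group and let $h\in\g$ be an {\it Euler
element}, so that $(\ad h)^3=\ad h\neq0$. It defines an involution
$\tau_h=e^{\pi i\ad h}$ and a non-compactly causal symmetric space $M=G/H$;
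the details are listed in Section~\ref{sec:3}. The {\it wedge region}
$W\subseteq M$ is the connected component of $eH$ in the set where the vector
field of $h$ is timelike and future directed. An antiunitary representation
$(U,\cH)$ of $G_{\tau_h}=G\rtimes\{\mathbf 1,\tau_h\}$ singles out the standard
subspace $\sV$ with
\begin{equation}\label{eq:V}
 J_\sV=J:=U(\tau_h)\quad\text{and}\quad \Delta_\sV=e^{2\pi i\,\partial U(h)}.
\end{equation}
Write $q\colon G\to M$ for the quotient map. For a real space $\sE$ of
distribution vectors and open sets $\cO\subseteq M$, put
\[ \sH^M_\sE(\cO):=\overline{\spann_\R}\,
 \{U^{-\infty}(\varphi)\eta\colon \varphi\in C_c^\infty(q^{-1}(\cO),\R),\
 \eta\in\sE\}\subseteq\cH .\]
The properties at stake are:
\begin{itemize}
\item[(Iso)] $\sH^M_\sE(\cO)$ increases with $\cO$.
\item[(Cov)] $U(g)\sH^M_\sE(\cO)=\sH^M_\sE(g\cO)$ for all $g\in G$.
\item[(RS)] $\sH^M_\sE(\cO)$ is cyclic for all non-empty $\cO$
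 (Reeh--Schlieder).
\item[(BW)] $\sH^M_\sE(W)=\sV$ (Bisognano--Wichmann).
\end{itemize}

Let $U$ be irreducible, let $\g=\fk\oplus\fp$ be a Cartan decomposition with
$h\in\fp$, and let $K=\exp\fk$. Take a finite-dimensional subspace
$\{0\}\ne\cE\subseteq\cH$ which is invariant under $K$ and $J$. For linear $G$,
the theorem of \cite{FNO23} asserts first that
\begin{itemize}
\item[(H1)] $\cE\subseteq\cD(e^{i\partial U(x)})$ for all $x$ in
 $\Omega_\fp:=\{x\in\fp\colon \|\ad x\|<\pi/2\}$, and
\item[(H2)] $\beta^+(v):=\lim_{t\to\pi/2-}e^{-it\partial U(h)}v$ is a
 distribution vector for all $v\in\cE$.
\end{itemize}
It then asserts that the net of $\sE_H:=\beta^+(\cE^J)$ has all four
properties. This is Theorem~\ref{thm:main} below, where $G$ need not be linear.

The proof in \cite{FNO23} has three substantial inputs. Statement (H1) is the
Kr\"otz--Stanton Extension Theorem \cite{KSt04}. For (H2), the limit is formed
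in the space of hyperfunction vectors, following \cite{GKO04}, and then an
automatic continuity theorem is applied. The latter depends on asymptotic
expansions of matrix coefficients and on the Casselman--Wallach Globalization
Theorem. Finally, (BW) uses the polar decomposition of $W$ and the behavior of
the complexified flow of $h$ on the crown of $G/K$, both from \cite{MNO23b}.

The closest later work is that of Simon \cite{Si24}, who proved (H1) and (H2)
without linearity. He obtains (H1) from the theorem of Kr\"otz and Schlichtkrull
\cite{KSc09} on Casimir eigenfunctions, which rests on the extension theorems of
Zerner and Bochner. He obtains (H2) from a polynomial bound for
$\|e^{i\partial U(x)}v\|$, proved by passing to principal series and estimating
the complexified Iwasawa projections. Belti\c t\u a and Neeb \cite{BN25} gave an
axiomatic form of the construction of nets (see also \cite{Ne25}); for
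semisimple groups it takes \cite{KSt04} and \cite{Si24} as input. Thus the
extension theorem, the growth bound and the main theorem below are known, also
for non-linear groups. Our contribution is their proof.

From representation theory we use only two classical facts: the Casimir operator
is a scalar, and the $K$-finite vectors are dense and analytic. The idea is as
follows. If a $K$-finite vector is moved by an element $\gamma$ of the
complexified group, we still control its derivatives in the directions
$\Ad(\gamma)\fk_\C$. By Lemma~\ref{lem:key}, the Casimir operator then controls
{\it all} first derivatives, provided the Killing form is positive on the real
vectors orthogonal to these directions. This is used three times.
\begin{itemize}
\item Iterating the estimate gives power series with a uniform radius of
 convergence, and hence (H1).
\item For $\gamma=\exp(ith)$ its constant is $O(1/\cos t)$. Integrating gives
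 polynomial growth, and hence (H2).
\item The estimate also holds for
 $\gamma=\exp(i\eps h)\,g\exp(-\frac{\pi i}{2}h)$ with $gH\in W$ and small
 $\eps>0$, because timelike vectors are hyperbolic. The same power series then
 carry the reality condition defining $\sV$ from the base point to all of $W$,
 which gives (BW).
\end{itemize}

That the Casimir operator alone accounts for the extension to the crown is the
insight of \cite{KSc09}, where reciprocal cosines appear in the principal
symbol. Lemma~\ref{lem:key} is a quantitative Hilbert space counterpart of that
computation. Its proof combines two familiar devices, Finsler's lemma on
quadratic forms and the commutator identity behind $L^2$-estimates for complex
vector fields. The iteration is in the manner of Nelson \cite{Nel59}. From
\cite{FNO23} we keep the argument for (RS) and the idea of comparing Taylor
series by means of the automorphism $e^{-\frac{\pi i}{2}\ad h}$.

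The paper is organized as follows. Section~\ref{sec:2} contains the estimate,
the power series, and (H1) with the growth bound. Section~\ref{sec:3} treats
(H2). In Section~\ref{sec:4} we verify (RS) and (BW) and state the main theorem.
In \cite{FNO23}, (H1) is also phrased as the holomorphy of a bundle map;
Appendix~\ref{app:a} proves this version, which is not used elsewhere.

\medskip
\noindent{\bf Notation:}
\begin{itemize}
\item $B$ is the Killing form and $\theta$ the Cartan involution. On $\g_\C$ we
 use the norm $|z|^2=-B(\overline z,\theta z)$. For $x\in\fp$ the operator
 $\ad x$ is hermitian, so $e^{i\ad x}$ is isometric.
\item $k_1,\dots,k_m$ and $(p_l)$ are orthonormal bases of $\fk$ and $\fp$, and
 $\Cas:=\sum_l p_l^2-\sum_j k_j^2\in\cU(\g)$.
\item Inner products are linear in the second argument, $\cD(S)$ is the domain
 of an operator $S$, and $\partial U(x)$ is the skew-adjoint generator of
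 $U(\exp tx)$. A superscript $J$ denotes $J$-fixed vectors.
\item $\cH^\infty$ is the space of smooth vectors and $\cH^{-\infty}$ its
 antidual, with the weak-$*$-topology. On both spaces we write $zu$ for the
 action of $z\in\cU(\g_\C)$. For $u\in\cH^\infty$ we put
 $\|u\|_1:=\sup\{\|zu\|\colon z\in\g_\C,\ |z|\le1\}$.
\item For $\varphi\in C_c^\infty(G)$ and $\eta\in\cH^{-\infty}$, the vector
 $U^{-\infty}(\varphi)\eta=\int_G\varphi(g)U^{-\infty}(g)\eta\,dg$ lies in $\cH$,
 and $\la\xi,U^{-\infty}(\varphi)\eta\ra=\la U(\varphi)^*\xi,\eta\ra$ for
 $\xi\in\cH$.
\end{itemize}

\section{Analytic continuation of $K$-finite vectors}
\label{sec:2}

In this section $G$ is a connected non-compact simple Lie group, and no Euler
element is needed. We consider a unitary representation $(U,\cH)$ such that
\begin{itemize}
\item[(U1)] $\Cas$ acts on $\cH^\infty$ by a real scalar $\mu$;
\item[(U2)] the space $\cF$ of $K$-finite vectors is dense and consists of
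 analytic vectors.
\end{itemize}
Every irreducible unitary representation satisfies (U1) by \cite{Se52} and (U2)
by \cite{HC53}, whatever the center of $G$. By (U2), $\cF$ is a
$\g_\C$-submodule of $\cH^\infty$.

\subsection{The basic estimate}

\begin{lem}\label{lem:key}
Let $X\subseteq(\g\times\g)^m$ be a compact set of tuples $(a_j,b_j)_{j\le m}$,
each of which satisfies
\begin{equation}\label{eq:pos}
 B(x,x)>0\quad\text{whenever $0\ne x\in\g$ is $B$-orthogonal to all $a_j$ and $b_j$.}
\end{equation}
Then there is a $c>0$ such that, for all tuples in $X$, all $0<\eps\le1$ and all
$u\in\cH^\infty$,
\begin{equation}\label{eq:key}
 \eps\|u\|_1\le c\Big(\|u\|+\sum_j\|(a_j+i\eps b_j)u\|\Big).
\end{equation}
\end{lem}

\begin{proof}
There is an $R>0$ such that, for all tuples in $X$ and all $x\in\g$,
\[ B(x,x)+R\sum_j\big(B(a_j,x)^2+B(b_j,x)^2\big)\ge R^{-1}|x|^2 .\]
Otherwise we choose counterexamples with $|x|=1$ for $R=1,2,\dots$, and a limit
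point violates \eqref{eq:pos}. The difference of the two sides is a non-negative
quadratic form, hence a finite sum $\sum_\nu B(y_\nu,x)^2$ with $y_\nu\in\g$.
Identify quadratic forms with $S^2(\g)$ by $B(y,\cdot)^2\leftrightarrow y^2$ and
apply the symmetrization map. We obtain in $\cU(\g)$ the identity
\[ \Cas+R\sum_j(a_j^2+b_j^2)
 =R^{-1}\Big(\sum_lp_l^2+\sum_jk_j^2\Big)+\sum_\nu y_\nu^2 .\]
Since $-\la u,y^2u\ra=\|yu\|^2$ for $y\in\g$, it gives
\begin{equation}\label{eq:cas}
 R^{-1}\|u\|_1^2\le|\mu|\,\|u\|^2+R\sum_j\big(\|a_ju\|^2+\|b_ju\|^2\big).
\end{equation}
For $a,b\in\g$, expanding the square yields
\[ \|(a+i\eps b)u\|^2=\|au\|^2+\eps^2\|bu\|^2-i\eps\la u,[a,b]u\ra ,\]
and therefore
\[ \eps^2\big(\|au\|^2+\|bu\|^2\big)
 \le\|(a+i\eps b)u\|^2+|[a,b]|\cdot\|u\|\cdot\eps\|u\|_1 .\]
Let $Y:=\eps\|u\|_1$ and let $Z$ be the bracket in \eqref{eq:key}. Multiplying
\eqref{eq:cas} by $\eps^2$, we find $Y^2\le c'(Z^2+ZY)$, where $c'$ depends only
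on $X$ and $\mu$. Hence $Y\le cZ$.
\end{proof}

\begin{defn}
Let $\sigma\in\Aut(\g_\C)$ and $\kappa>0$.

(a) We call $\sigma$ {\it $\kappa$-coercive} if
\[ \|\sigma(z)u\|\le\kappa|z|\Big(\|u\|+\sum_j\|\sigma(k_j)u\|\Big)
 \quad\text{for}\quad z\in\g_\C,\ u\in\cH^\infty .\]

(b) A {\it $\sigma$-intertwiner} is a linear map $T\colon\cF\to\cH^\infty$ with
$T(zv)=\sigma(z)Tv$ for $z\in\g_\C$ and $v\in\cF$. No continuity is required.
\end{defn}

If $\sigma$ is $\kappa$-coercive, then every $\sigma$-intertwiner satisfies
\begin{equation}\label{eq:T}
 \|T(zv)\|\le\kappa|z|\Big(\|Tv\|+\sum_j\|T(k_jv)\|\Big)
 \quad\text{for}\quad z\in\g_\C,\ v\in\cF .
\end{equation}

\begin{lem}\label{lem:crown}
There is a $c>0$ such that, for every $x\in\Omega_\fp$, the automorphism
$e^{i\ad x}$ is $\kappa$-coercive with $\kappa=c/\cos\|\ad x\|$.
\end{lem}

\begin{proof}
Put $\eps:=\cos\|\ad x\|$, $k_j':=\eps\cos(\ad x)^{-1}k_j\in\fk$ and
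$a_j:=-\sin(\ad x)k_j'\in\g$. Then $|a_j|\le|k_j'|\le1$ and
\[ a_j+i\eps k_j=i\,e^{i\ad x}k_j' .\]
The set of all tuples $(a_j,k_j)_{j\le m}$ with $|a_j|\le1$ is compact and
independent of $x$. It satisfies \eqref{eq:pos} because $B$ is positive definite
on $\fp$. Now apply Lemma~\ref{lem:key} and expand each $k_j'$ in the basis
$k_1,\dots,k_m$.
\end{proof}

\subsection{Power series with a uniform radius}

We put $c_0:=\sum_j\|\ad k_j\|$ and $\rho(\kappa):=(c_0\kappa)^{-1}$. The point
of the next lemma is that this radius depends neither on $T$ nor on $v$.

\begin{lem}\label{lem:step}
Let $\sigma$ be $\kappa$-coercive, $T$ a $\sigma$-intertwiner, and $z\in\g_\C$
with $|z|<\rho(\kappa)$. Then
\[ T_zv:=\sum_{n=0}^\infty\frac1{n!}\,T(z^nv),\qquad v\in\cF,\]
converges absolutely in $\cH^\infty$, locally uniformly in $z$, and $T_z$ is a
$\sigma e^{\ad z}$-intertwiner.
\end{lem}

\begin{proof}
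For a finite-dimensional $K$-invariant subspace $\cE\subseteq\cF$, let
\[ N_n:=\sup\{\|T(z_1\cdots z_nv)\|\colon z_\nu\in\g_\C,\ |z_\nu|\le1,\
 v\in\cE,\ \|v\|\le1\}<\infty .\]
From \eqref{eq:T} and
\[ k_jz_1\cdots z_nv=\sum_{\nu=1}^n z_1\cdots[k_j,z_\nu]\cdots z_nv
 +z_1\cdots z_nk_jv \]
we get $N_{n+1}\le\kappa(c_0n+d)N_n$ with $d:=1+\sum_j\|k_j|_\cE\|$. Comparison
with the binomial series shows that
\begin{equation}\label{eq:major}
 \sum_n N_n\frac{r^n}{n!}\le N_0\,(1-c_0\kappa r)^{-d/c_0}
 \quad\text{for}\quad 0\le r<\rho(\kappa).
\end{equation}
The differentiated series $\sum_nN_{n+s}r^n/n!$, $s\in\N$, converge for the same
$r$. As $\sigma(z_1)\cdots\sigma(z_s)T(z^nv)=T(z_1\cdots z_sz^nv)$, this is the
asserted convergence in $\cH^\infty$. For $y\in\g_\C$, the identity
$\frac{z^n}{n!}\,y=\sum_{k+l=n}\frac{(\ad z)^ky}{k!}\,\frac{z^l}{l!}$ in
$\cU(\g_\C)$ now gives
\[ T_z(yv)=\sum_{k,l}\frac1{k!\,l!}\,\sigma\big((\ad z)^ky\big)T(z^lv)
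 =\sigma(e^{\ad z}y)T_zv. \qedhere\]
\end{proof}

\subsection{Extension and growth}

The extension statement in the following theorem is due to Kr\"otz and Stanton
\cite{KSt04} for linear groups. The general case and the bound are due to Simon
\cite{Si24}.

\begin{thm}\label{thm:ext}
For $x\in\Omega_\fp$ we have $\cF\subseteq\cD(e^{i\partial U(x)})$, and
$e^{i\partial U(x)}|_\cF$ is an $e^{i\ad x}$-intertwiner. For each $v\in\cF$ there
are $c,N>0$ with
\begin{equation}\label{eq:growth}
 \|e^{i\partial U(x)}v\|\le c\Big(\frac\pi2-\|\ad x\|\Big)^{-N}
 \quad\text{for all}\quad x\in\Omega_\fp .
\end{equation}
\end{thm}

\begin{proof}
Put $S:=i\partial U(x)$ and $r:=\|\ad x\|$. By Lemma~\ref{lem:crown}, the
automorphisms $e^{it\ad x}$, $0\le t\le1$, are $\kappa$-coercive for a common
$\kappa$. Suppose that, for some $t\in[0,1]$, the map $T:=e^{tS}|_\cF$ is defined
and is an $e^{it\ad x}$-intertwiner; this is true for $t=0$. Then
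$T((ix)^nv)=S^ne^{tS}v$. If $s\ge0$ and $s|x|<\rho(\kappa)$, then
$\sum_n\frac{s^n}{n!}\|S^ne^{tS}v\|<\infty$ by Lemma~\ref{lem:step}. The Spectral
Theorem shows that $v\in\cD(e^{(t+s)S})$ and $e^{(t+s)S}v=T_{isx}v$. So our
assumption holds for $t+s$ as well, and finitely many steps lead to $t=1$.

For the bound, let $(v_l)$ be an orthonormal basis of a finite-dimensional
$K$-invariant subspace containing $v$, and put $f(t):=\sum_l\|e^{tS}v_l\|^2$ for
$0\le t\le1$. We apply \eqref{eq:T} with the constant from
Lemma~\ref{lem:crown}. The vectors $k_jv_l$ lie in the span of the basis, $|x|$
is at most a constant multiple of $r$, and $\cos(tr)\ge\frac2\pi(\frac\pi2-tr)$.
Hence
\[ \|Se^{tS}v_l\|=\|e^{tS}(xv_l)\|\le\frac{c'\,r}{\pi/2-tr}\,f(t)^{1/2}, \]
and so
\[ f'(t)=2\sum_l\la e^{tS}v_l,Se^{tS}v_l\ra\le\frac{2Nr}{\pi/2-tr}\,f(t), \]
with $c'$ and $N$ independent of $x$ and $t$. Integration gives
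$f(1)\le f(0)(1-2r/\pi)^{-2N}$.
\end{proof}

\section{Distribution boundary values}
\label{sec:3}

We now let $x$ tend to the boundary of $\Omega_\fp$ along an Euler element. The
setting for the rest of the paper is that of \cite[\S 3]{FNO23}; see
\cite{HO97,MNO23a} for background.
\begin{itemize}
\item $G$ is a connected simple Lie group and $h\in\fp$ is an Euler element, with
 $\ad h$-eigenspaces $\g_1,\g_0,\g_{-1}$. The involution $\tau_h$ is assumed to
 integrate to $G$.
\item $\tau:=\theta\tau_h$ has the eigenspace decomposition $\g=\fh\oplus\fq$,
 written $y=y_\fh+y_\fq$.
\item $C\subseteq\fq$ is a non-compactly causal cone with $h\in C^\circ$, for
 instance the maximal one. Thus $C$ is closed, convex, pointed and invariant
 under $e^{\ad\fh}$, and each $y\in C^\circ$ is {\it hyperbolic}, meaning that
 $\ad y$ is diagonalizable over $\R$.
\item $H=H_K\exp(\fh\cap\fp)$ is an open subgroup of $G^\tau$ preserving $C$,
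 where $H_K=H\cap K$ fixes $h$. The causal structure on $M=G/H$ consists of the
 $G$-translates of $C^\circ\subseteq\fq\cong T_{eH}M$.
\item $(U,\cH)$ is an irreducible antiunitary representation of $G_{\tau_h}$, and
 $J=U(\tau_h)$.
\end{itemize}

Under $G$, the space $\cH$ is either irreducible or of the form
$\cH_1\oplus J\cH_1$ with $\cH_1$ irreducible \cite[Thm.~2.11]{NO17}. As $\Cas$
commutes with $J$, (U1) and (U2) hold in both cases. We abbreviate
\[ A:=-i\partial U(h)\quad\text{and}\quad
 \zeta:=e^{-\frac{\pi i}2\ad h}\in\Aut(\g_\C).\]
Then $U(\exp th)=e^{itA}$ and $JAJ=-A$, and \eqref{eq:V} becomes
\begin{equation}\label{eq:V2}
 \sV=\{\xi\in\cD(e^{-\pi A})\colon e^{-\pi A}\xi=J\xi\}.
\end{equation}
We need two properties of $\zeta$:
\begin{equation}\label{eq:zeta}
 \zeta(\fk_\C)=\fh_\C\quad\text{and}\quad \zeta^{-1}(\g)\,\cF^J\subseteq\cF^J .
\end{equation}
For the first, note that $\fk$ is spanned by $\fk\cap\g_0$ and the elements
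$x+\theta x$ with $x\in\g_1$, that $\fh$ is spanned by $\fk\cap\g_0$ and the
elements $x-\theta x$, and that $\zeta(x+\theta x)=-i(x-\theta x)$. For the
second, note that $J(zv)=\tau_h(\overline z)Jv$ and that $\tau_h(\overline z)=z$
on $\zeta^{-1}(\g)=\g_0+i\g_1+i\g_{-1}$.

\begin{prop}\label{prop:beta}
Let $v\in\cF$.
\begin{itemize}
\item[\rm(a)] The limit $\beta^+(v)=\lim_{t\to\pi/2-}e^{tA}v$ exists in
 $\cH^{-\infty}$. It has the form $(1-h^2)^\ell\,\widetilde v$ with $\ell\in\N$
 and $\widetilde v\in\cH$.
\item[\rm(b)] For $w\in\cH^\infty$, the function $z\mapsto\la w,e^{zA}v\ra$ is
 holomorphic for $0<\operatorname{Re}z<\pi/2$ and extends continuously to the
 closed strip. Its value at $\pi/2+is$ is
 $\la w,U^{-\infty}(\exp sh)\beta^+(v)\ra$.
\item[\rm(c)] $\beta^+(zv)=\zeta(z)\beta^+(v)$ for $z\in\g_\C$.
\item[\rm(d)] If $\cE\subseteq\cF$ is finite-dimensional and invariant under $K$
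 and $J$, then $\sE_H=\beta^+(\cE^J)$ is $H$-invariant.
\end{itemize}
\end{prop}

\begin{proof}
(a), (b) Let $\nu$ be the spectral measure of $v$ with respect to $A$. By
\eqref{eq:growth}, for integers $n\ge1$,
\[ \int_{[n,n+1]}e^{\pi\lambda}\,d\nu(\lambda)
 \le e^4\,\|e^{(\pi/2-1/n)A}v\|^2=O(n^{2N}).\]
For an integer $\ell\ge N+1$, it follows that $v':=(1+A^2)^{-\ell}v$ lies in
$\cD(e^{\pi A/2})$. So $z\mapsto e^{zA}v'$ is continuous on the closed strip and
holomorphic inside. Both assertions, with $\widetilde v=e^{\pi A/2}v'$, now follow
from $\la w,e^{zA}v\ra=\la(1-h^2)^\ell w,e^{zA}v'\ra$.

(c) For $z\in\g_j$, Theorem~\ref{thm:ext} gives
$e^{tA}(zv)=e^{-ijt}z\,e^{tA}v$. Let $t\to\pi/2$.

(d) By \eqref{eq:zeta}, $\zeta^{-1}(\fh)$ preserves $\cE^J$. By (c), each
$y\in\fh$ therefore restricts to an endomorphism $Y$ of the finite-dimensional
space $\sE_H$. For $\eta\in\sE_H$, the curve $U^{-\infty}(\exp(-ty))e^{tY}\eta$
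has weak derivative zero, so $\exp y$ preserves $\sE_H$. The group $H_K$ is fixed
pointwise by $\tau_h=\theta\tau$ and fixes $h$. Hence it commutes with $J$ and
$A$, and it also preserves $\sE_H$.
\end{proof}

\section{The Reeh--Schlieder and Bisognano--Wichmann properties}
\label{sec:4}

In this section we fix a finite-dimensional subspace $\cE\neq\{0\}$ of $\cH$,
invariant under $K$ and $J$, and study the net of $\sE_H=\beta^+(\cE^J)$.

\subsection{Cyclicity}

The following argument is that of \cite[\S 4.1]{FNO23}, shortened by integrating
against the test function at the outset.

\begin{prop}\label{prop:RS}
For every non-empty open $\cO\subseteq M$, the subspace $\sH^M_{\sE_H}(\cO)$ is
cyclic.
\end{prop}

\begin{proof}
Let $\xi\in\cH$ be orthogonal to $\sH^M_{\sE_H}(\cO)$. For $v\in\cE^J$ and
$\varphi\in C_c^\infty(q^{-1}(\cO),\R)$, consider the function
$F(z):=\la U(\varphi)^*\xi,e^{zA}v\ra$ from Proposition~\ref{prop:beta}(b). Small
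right translates of $\varphi$ are still supported in $q^{-1}(\cO)$, so
\[ F(\pi/2+is)=\la\xi,U^{-\infty}(\varphi)U^{-\infty}(\exp sh)\beta^+(v)\ra=0 \]
for small real $s$. By Schwarz reflection $F=0$, and in particular
$\la\xi,U(\varphi)v\ra=F(0)=0$. Thus the analytic function
$g\mapsto\la\xi,U(g)v\ra$ vanishes on $q^{-1}(\cO)$, and hence on $G$. The closed
complex span of $U(G)\cE^J$ is non-zero and $G_{\tau_h}$-invariant, so it equals
$\cH$. Therefore $\xi=0$.
\end{proof}

\subsection{The estimate on the wedge region}

At $gH$, the vector field of $h$ is the $g$-translate of $(\Ad(g)^{-1}h)_\fq$.
The inverse image in $G$ of its positivity region is therefore the open set
\[ G^+:=\{g\in G\colon(\Ad(g)^{-1}h)_\fq\in C^\circ\}.\]
Let $G^+_e$ be the connected component of $e$ in $G^+$. Paths in $M$ lift to $G$,
so
\begin{equation}\label{eq:W}
 q^{-1}(W)=G^+_eH .
\end{equation}
The next lemma is the only place where hyperbolicity is used.

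\begin{lem}\label{lem:wedge}
For every compact $Q\subseteq G^+$ there are $\eps\in(0,1]$ and $\kappa>0$ such
that
\[ \sigma_g:=e^{i\eps\ad h}\Ad(g)\,\zeta \]
is $\kappa$-coercive for all $g\in Q$.
\end{lem}

\begin{proof}
Let $y_1,\dots,y_m$ be a basis of $\fh$. For $g\in Q$ put $a_j:=\Ad(g)y_j$ and
$b_j:=[h,a_j]$. We verify \eqref{eq:pos}. Let $y:=\Ad(g)^{-1}h$, and suppose that
$\Ad(g)x\ne0$ is $B$-orthogonal to all $a_j$ and $b_j$. Then $x$ and $[y,x]$ are
orthogonal to $\fh$, which means that
\[ x\in\fq\quad\text{and}\quad[y_\fq,x]=0 .\]
For small $s>0$, both $y_\fq$ and $y_\fq+sx$ lie in $C^\circ$. They are commuting
hyperbolic elements, so their difference $sx$ is hyperbolic. Hence
$B(x,x)=\operatorname{tr}((\ad x)^2)>0$.

Uniformly for $g\in Q$, we have
$\sigma_g(\zeta^{-1}y_j)=e^{i\eps\ad h}a_j=a_j+i\eps b_j+O(\eps^2)$.
Lemma~\ref{lem:key} therefore gives
\[ \eps\|u\|_1\le c\Big(\|u\|+\sum_j\|\sigma_g(\zeta^{-1}y_j)u\|\Big)
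 +c'\eps^2\|u\|_1, \]
with $c,c'$ independent of $g$, $\eps$ and $u$. Fix $\eps$ with $c'\eps\le1/2$ and
absorb the last term on the left. The assertion follows because
$\zeta^{-1}y_j\in\fk_\C$ and $\|\sigma_g\|$ is bounded on $Q$.
\end{proof}

\subsection{The subspace of the wedge region}

We shall use the following well-known criterion twice. Let $P$ denote the
spectral measure of~$A$.

\begin{lem}\label{lem:core}
Let $s\in\R$. If a subspace $\cL\subseteq\cD(e^{sA})$ is dense in $\cH$ and
invariant under all $e^{itA}$, then it is a core for $e^{sA}$.
\end{lem}

\begin{proof}
Let $u\in\cD(e^{sA})$ be orthogonal to $\cL$ in the graph inner product. For
$w\in\cL$, the finite complex measure $(1+e^{2s\lambda})\la u,P(d\lambda)w\ra$
has Fourier transform zero, and so it vanishes. Hence $\la u,w\ra=0$ for all
$w\in\cL$, and $u=0$.
\end{proof}

\begin{prop}\label{prop:BW}
$\sH^M_{\sE_H}(W)\subseteq\sV$.
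\end{prop}

\begin{proof}
By \eqref{eq:W}, the components of $q^{-1}(W)$ are right $H$-translates of
$G_e^+$. As $\sE_H$ is $H$-invariant, it suffices to prove that
\[ U^{-\infty}(\varphi)\beta^+(v)\in\sV\quad\text{for}\quad
 \varphi\in C_c^\infty(G^+_e,\R),\ v\in\cF^J .\]
Choose a connected open set $\cO\supseteq\{e\}\cup\supp\varphi$ with compact
closure in $G_e^+$. Take $\eps$, $\kappa$ and $\sigma_g$ from
Lemma~\ref{lem:wedge} for $Q=\overline\cO$. We are going to give a meaning to
$e^{-\eps A}U^{-\infty}(g)\beta^+(v)$, for $g\in\cO$, as a vector in $\cH$.

Let $\cL$ be the span of the spaces $e^{itA}\cF$, $t\in\R$. It consists of
analytic vectors for $G$, and it is a core for $e^{\eps A}$ by
Theorem~\ref{thm:ext} and Lemma~\ref{lem:core}. The projections
$P_n:=P([-n,n])$ commute with $J$, and
\[ \sV_\eps:=\{u\in\cH\colon e^{\eps A}P_nu\in\sV\text{ for all }n\in\N\} \]
is a closed real subspace. Call $g\in\cO$ {\it good} if there is a
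$\sigma_g$-intertwiner $T$ such that $T(\cF^J)\subseteq\sV_\eps$ and
\begin{equation}\label{eq:good}
 \la e^{\eps A}w,Tv\ra=\la w,U^{-\infty}(g)\beta^+(v)\ra
 \quad\text{for}\quad w\in\cL,\ v\in\cF .
\end{equation}
Since $e^{\eps A}\cL$ is dense, $T$ is then unique; we denote it by $T^g$.

\smallskip\noindent{\bf Step 1:} {\it The identity is good.}
By Theorem~\ref{thm:ext}, $T:=e^{(\pi/2-\eps)A}|_\cF$ is a
$\sigma_e$-intertwiner. We obtain \eqref{eq:good} by letting $t\to\pi/2$ in
$\la e^{\eps A}w,e^{(t-\eps)A}v\ra=\la w,e^{tA}v\ra$. For $v\in\cF^J$, the vector
$\xi:=e^{\eps A}P_nTv=e^{\pi A/2}P_nv$ satisfies
$J\xi=e^{-\pi A/2}P_nv=e^{-\pi A}\xi$. So $\xi\in\sV$ by \eqref{eq:V2}.

\smallskip\noindent{\bf Step 2:} {\it If $g$ is good, $x\in\g$,
$|x|<\rho(\kappa)$ and $g\exp x\in\cO$, then $g\exp x$ is good.}
Put $T:=T^g$ and $z:=\zeta^{-1}x$, so that $|z|=|x|$. By Lemma~\ref{lem:step},
$T_z$ is an intertwiner for $\sigma_ge^{\ad z}=\sigma_{g\exp x}$. By
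\eqref{eq:zeta}, $z$ preserves $\cF^J$, and hence
$T_z(\cF^J)\subseteq\sV_\eps$.

To check \eqref{eq:good}, fix $w\in\cL$ and $v\in\cF$, and put
$f(g'):=\la w,U^{-\infty}(g')\beta^+(v)\ra$. By Proposition~\ref{prop:beta}(a),
$f$ arises from the analytic function $g'\mapsto\la U(g')^{-1}w,\widetilde v\ra$
by applying a left invariant differential operator. So $f$ is analytic on $G$.
By \eqref{eq:good} for $g$ and Proposition~\ref{prop:beta}(c),
\[ \la e^{\eps A}w,T_{sz}v\ra
 =\sum_n\frac{s^n}{n!}\la w,U^{-\infty}(g)\,x^n\beta^+(v)\ra .\]
This is the Taylor series at $0$ of the analytic function $s\mapsto f(g\exp sx)$
on $\R$, and its radius of convergence exceeds $1$. Its sum at $s=1$ is therefore
$f(g\exp x)$, as required.

\smallskip\noindent{\bf Step 3:} {\it Conclusion.}
The radius in Step~2 does not depend on $g$, so the set of good points is both
open and closed in $\cO$. By Step~1 it equals $\cO$. The formula
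$T^{g\exp x}=(T^g)_{\zeta^{-1}x}$ shows that $g\mapsto T^gv$ is continuous. For
$v\in\cF^J$ we put
\[ u:=\int_\cO\varphi(g)\,T^gv\,dg\in\sV_\eps\quad\text{and}\quad
 \xi:=U^{-\infty}(\varphi)\beta^+(v)\in\cH .\]
Integrating \eqref{eq:good} gives $\la e^{\eps A}w,u\ra=\la w,\xi\ra$ for all $w$
in the core $\cL$. Hence $u\in\cD(e^{\eps A})$ and $e^{\eps A}u=\xi$. We conclude
that $\xi=\lim_ne^{\eps A}P_nu\in\sV$.
\end{proof}

We can now assemble the main theorem of \cite{FNO23}, without the assumption
that $G$ is linear.

\begin{thm}\label{thm:main}
In the setting of Section~{\rm\ref{sec:3}}, let $\cE\ne\{0\}$ be a
finite-dimensional subspace of $\cH$ which is invariant under $K$ and $J$. Then
{\rm(H1)} and {\rm(H2)} hold, and $\sE_H=\beta^+(\cE^J)$ is an $H$-invariant
subspace of $\cH^{-\infty}$. The net $\sH^M_{\sE_H}$ on $M=G/H$ satisfies
{\rm(Iso)}, {\rm(Cov)}, {\rm(RS)} and {\rm(BW)}, with $W$ the connected component
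of $eH$ in the positivity region of~$h$.
\end{thm}

\begin{proof}
The first assertions are contained in Theorem~\ref{thm:ext} and
Proposition~\ref{prop:beta}. Properties (Iso) and (Cov) hold by construction, and
(RS) is Proposition~\ref{prop:RS}.

For (BW) we recall a standard argument (cf.\ \cite{Lo08} and
\cite[Lemma~3.4]{NO21}). The subspace $\sH:=\sH^M_{\sE_H}(W)$ is cyclic, and it
lies in $\sV$ by Proposition~\ref{prop:BW}. It is invariant under all $e^{itA}$,
because the flow of $h$ preserves the positivity region and each of its
components. By Lemma~\ref{lem:core}, $\sH+i\sH$ is a core for $e^{-\pi A}$. For
$x,y\in\sV$, the squared graph norm of $x+iy$ equals
\[ \|x+iy\|^2+\|x-iy\|^2=2\|x\|^2+2\|y\|^2 .\]
Given $\xi\in\sV$, choose $x_n,y_n\in\sH$ with $x_n+iy_n\to\xi$ in the graph
norm. Then $x_n\to\xi$, so $\xi\in\sH$. Thus $\sH=\sV$.
\end{proof}

\appendix

\section{The bundle form of (H1)}
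\label{app:a}

Let $\cE\subseteq\cF$ be finite-dimensional and $K$-invariant. In
\cite[\S 3]{FNO23}, the real analytic vector bundle
$\bE:=(G\times i\Omega_\fp)\times_K\cE$ over the crown of $G/K$ is given the
complex structure induced by
$[g,ix,v]\mapsto[g\exp(ix),v]\in G_\C\times_{K_\C}\cE$; for non-linear $G$ one
passes to coverings. The second half of the following proof follows
\cite{FNO23}.

\begin{prop}
The map $\Psi\colon\bE\to\cH$, $[g,ix,v]\mapsto U(g)e^{i\partial U(x)}v$, is
holomorphic.
\end{prop}

\begin{proof}
Fix $x_0\in\Omega_\fp$. By Lemma~\ref{lem:crown},
$\|u\|_1\le\kappa_0(\|u\|+\sum_j\|(e^{it\ad x_0}k_j)u\|)$ for some $\kappa_0$ and
all $t\in[0,1]$. Replacing $x_0$ by a nearby $x\in\fp_\C$ changes the right side
by $O(|x-x_0|)\|u\|_1$, which can be absorbed. So there are a $\kappa$ and a
bounded open neighborhood $\cO$ of $x_0$ in $\fp_\C$ such that $e^{it\ad x}$ is
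$\kappa$-coercive for $x\in\cO$ and $t\in[0,1]$. Choose $n$ with
$|x|/n<\rho(\kappa)/2$ on $\cO$. Starting from the inclusion
$\cF\hookrightarrow\cH^\infty$, apply the operation $T\mapsto T_{ix/n}$ a total
of $n$ times. By induction and \eqref{eq:major}, each series has holomorphic
terms and converges locally uniformly in $x\in\cO$. For real $x$ the result is
$e^{i\partial U(x)}|_\cF$, as in the proof of Theorem~\ref{thm:ext}. Hence
$x\mapsto e^{i\partial U(x)}v$ is real analytic on $\Omega_\fp$.

For $w\in\cF$, the function
$\la w,\Psi\ra=\la U(g)^{-1}w,e^{i\partial U(x)}v\ra$ is therefore real analytic
on the connected manifold $\bE$. For $(g,x)$ near $(e,0)$, it is the value at
$g\exp(ix)$ of the local holomorphic extension of $\la w,U(\cdot)v\ra$. So it is
holomorphic on a non-empty open set, and hence everywhere. Since $\Psi$ is
locally bounded and $\cF$ is dense, $\Psi$ is holomorphic.
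\end{proof}

\end{document}
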